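\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\def\pf{\noindent{\bf Proof: \,}}

\begin{document}

\title[Monotonicity of affine-Virasoro central charges]{Monotonicity in the level of the central charge of affine-Virasoro constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

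\begin{abstract}
It is proved that the central charge of every real level-family of solutions of the Virasoro master equation satisfies $dc/dk\geq 0$ at all levels $k\geq 2$, with equality only for solutions built from commuting currents. The same holds for Virasoro vectors in the tensor product of an affine vertex operator algebra with any unitary vertex operator algebra of CFT type. The inequality is shown to fail at level one. This decides, at every positive integral level, the monotonicity conjecture recorded by Halpern, Kiritsis, Obers and Clubok. As an application, the central charges of all unitary affine-Virasoro constructions on a given semisimple Lie algebra form a well-ordered set.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$, and let $\{x^a\}$ be an orthonormal basis of Hermitian elements of $\g$. For a real symmetric matrix $P$, consider the vector
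$$T=\sum_{a,b}P_{ab}\,x^a_{-1}x^b_{-1}\vac$$
in the affine vertex operator algebra $V_\g(k,0)$. Its modes satisfy the Virasoro relations exactly when $P$ solves a system of quadratic equations, the {\em Virasoro master equation} \cite{HK}, \cite{MPRST}. Such a vector is called an affine-Virasoro construction, and it is unitary when $k$ is a positive integer. The Sugawara vector and the coset vectors of \cite{GKO} are examples. There are many others, including unitary ones of irrational central charge \cite{HKOC}. A solution which varies differentiably with $k$ is called a {\em level-family}.

Halpern and his collaborators conjectured that the central charge of every level-family satisfies
\begin{equation}\label{conj}
\frac{dc}{dk}\geq 0
\end{equation}
(see Section 7.2 of the 1996 review \cite{HKOC}). The evidence given there is of two kinds. The inequality holds to leading order in the expansion at $k=\infty$, and it holds for the level-families which were known in closed form. To our knowledge, no result valid for all level-families at a finite level has been obtained.

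We decide the conjecture at all levels at which $\hat\g$ has nontrivial unitary highest weight modules. Precisely, we prove that
$$0\leq \frac{dc}{dk}\leq\frac{h^\vee\dim\g}{(k+h^\vee)^2}$$
for every real level-family and every real number $k\geq 2$. The lower bound is attained only if $T$ is built from commuting currents (see Theorem \ref{main} and Corollary \ref{family}). The result applies more generally to Virasoro vectors in $V_\g(k,0)\otimes W$, where $W$ is any unitary vertex operator algebra of CFT type. For a semisimple Lie algebra it therefore gives monotonicity in each level separately. At level one the conjecture is false. We construct a real level-family of $so(16)$, defined for all $k\geq1$, with
$$c(k)=\frac{60k}{k+14}\left(1+\frac{6-k}{5\sqrt{k^2+12k-12}}\right),\qquad c'(1)=-\frac{64}{3},$$
and we obtain counterexamples at every real level $1\leq k<8/7$ (see Theorem \ref{counter}). The nonintegral levels $8/7\leq k<2$ are not decided here. Finally, for a fixed semisimple Lie algebra, we show that the central charges of all unitary affine-Virasoro constructions, taken over all positive integral levels, form a well-ordered set (see Theorem \ref{well}).

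The proof uses two auxiliary spaces. Solutions of the master equation are known to be critical points of a cubic function whose critical value is $c$ \cite{GHKO}. We differentiate this function in $k$ by means of the diagonal embedding
$$V_\g(k+\epsilon,0)\to V_\g(\epsilon,0)\otimes V_\g(k,0)$$
which underlies the diagonal cosets of \cite{GKO}. The resulting formula has no evident sign, because $P$ is indefinite even for cosets. The sign is found in the module $V_\g(k,\theta)$ induced from the adjoint representation. This module contains a $\g$-invariant vector $s$ of degree one, familiar as the chiral half of the kinetic term of the Wess-Zumino model \cite{KZ}. We show that $dc/dk$ is the sum of two nonnegative terms and a positive multiple of $\la s,T_0(T_0-1)^2s\ra$. The bound $k\geq2$ is the condition for $V_\g(k,\theta)$ to have no negative norms in degree one.

Section 2 fixes the notation and determines where the Hermitian forms are positive. The derivative of the central charge is computed in Section 3, and its sign for $k\geq2$ is established in Section 4. Section 5 contains the counterexamples. Section 6 treats the set of central charges at integral levels.

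\section{Preliminaries}

Our reference for vertex operator algebras is \cite{LL}. Modes are indexed by weight: for homogeneous $u$ we write $Y(u,z)=\sum_{n\in\Z} u_nz^{-n-\wt u}$.

\subsection{Hermitian forms and Virasoro vectors}
Let $V$ be a vertex operator algebra of CFT type with conformal vector $\omega$. We call $V$ {\em Hermitian} if it is equipped with an antilinear involution $\phi$ and a Hermitian form $\la\,,\,\ra$ which is invariant in the sense of \cite{DL} and satisfies $\la\vac,\vac\ra=1$. The form is taken linear in the second variable. It may be indefinite or degenerate.

A homogeneous quasi-primary vector $u$ is {\em real} if $\phi(u)=(-1)^{\wt u}u$. For such $u$, invariance says that $u_n$ is adjoint to $u_{-n}$. In particular, distinct weight spaces are orthogonal and $L(1)V_1=0$. The space $V_1$ is a Lie algebra under $[x,y]=x_0y$, and for real $x\in V_1$ we have
\begin{equation}\label{current}
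[x_m,y_n]=[x,y]_{m+n}+m\la x,y\ra\delta_{m+n,0}.
\end{equation}

We call $V$ {\em positive} if the form is positive definite on $V_1$ and positive semidefinite on $V_2$. Unitary vertex operator algebras of CFT type are positive, and so are tensor products of positive ones. Let $\cQ(V)$ be the real vector space of real quasi-primary vectors of weight two.

\begin{lemma}\label{basic}
Let $V$ be Hermitian.\\
(i) If $T\in\cQ(V)$ and $x\in V_1$, then $T_1x=0$, $x_2T=0$ and $x_1T=T_0x$. Moreover,
\begin{equation}\label{comm}
[T_n,x_{-1}]=(T_0x)_{n-1}-(x_0T)_{n-1}.
\end{equation}
(ii) The trilinear form $\la u,v_0w\ra$ on $\cQ(V)$ is real and symmetric.
\end{lemma}
\pf (i) The vector $T_1x$ lies in $\C\vac$, and $\la\vac,T_1x\ra=\la T_{-1}\vac,x\ra=0$. The next two equalities follow by skew symmetry. Then (\ref{comm}) is the commutator formula.

(ii) The vector $u_2v_0w=\la u,v_0w\ra\vac$ is fixed by $\phi$, so the form is real. It is symmetric in $u,w$ because $v_0$ is self-adjoint. By skew symmetry, $v_0w-w_0v$ lies in $L(-1)V$, which is orthogonal to $u$.
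\qed

\vskip.2cm
By a {\em Virasoro vector} of $V$ we mean an element $T\in\cQ(V)$ with $T_0T=2T$. Skew symmetry then gives $T_1T=0$ and $T_{-1}T=L(-1)T$. Hence the $T_n$ satisfy the Virasoro relations with central charge $c(T)=2\la T,T\ra$. We shall repeatedly use the following consequence of $[T_1,T_{-1}]=2T_0$:
\begin{equation}\label{norm}
2\la \psi,T_0\psi\ra=\la T_{-1}\psi,T_{-1}\psi\ra\qquad\text{whenever }T_1\psi=0.
\end{equation}
Define a polynomial function on $\cQ(V)$ by
$$S(u)=6\la u,u\ra-2\la u,u_0u\ra.$$
For affine vertex operator algebras the next statements are standard (cf. \cite{GHKO}, \cite{HKOC}).

\begin{proposition}\label{vir}
Let $T$ be a Virasoro vector of a Hermitian vertex operator algebra $V$.\\
(i) $T$ is a critical point of $S$, and $S(T)=c(T)$.\\
(ii) $\omega-T$ is a Virasoro vector of central charge $c(\omega)-c(T)$.\\
(iii) If $V$ is positive, then $0\leq T_0\leq 1$ on $V_1$.
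\end{proposition}
\pf By Lemma \ref{basic}, the derivative of $S$ at $T$ in the direction $u$ is $12\la u,T\ra-6\la u,T_0T\ra=0$. Also $S(T)=2\la T,T\ra$. This proves (i).

Skew symmetry gives $T_0\omega=2T$. Hence $(\omega-T)_0(\omega-T)=2(\omega-T)$ and $\la\omega,T\ra=\frac12\la\omega,T_0T\ra=\la T,T\ra$. This proves (ii). For (iii), apply (\ref{norm}) with $\psi\in V_1$ to both $T$ and $\omega-T$.
\qed

\subsection{Affine vertex operator algebras at real levels}
Normalize the invariant bilinear form $(\,,\,)$ of $\g$ by $(\theta,\theta)=2$, where $\theta$ is the highest root. Let $\g_\R$ be $\sqrt{-1}$ times a compact real form, and let $\{x^a\}$ be an orthonormal basis of $\g_\R$. Then $\sum_a(\ad x^a)^2=2h^\vee$.

Let $k>-h^\vee$ be real and let $\lambda\in\{0,\theta\}$. Denote by $V_\g(k,\lambda)$ the $\hat\g$-module of level $k$ induced from the irreducible $\g$-module of highest weight $\lambda$. It is graded by degree, with the inducing module in degree $0$. Each graded piece is a $\g$-module which does not depend on $k$. The scalar product in degree $0$ extends uniquely to a Hermitian form for which $x_n$ is adjoint to $x_{-n}$ for all $x\in\g_\R$. This form depends polynomially on $k$, and it makes $V_\g(k,0)$ a Hermitian vertex operator algebra. For a positive integer $k$, the quotient of $V_\g(k,0)$ by the radical is the unitary vertex operator algebra $L_\g(k,0)$ (see \cite{K}, \cite{DL}). We identify $x\in\g$ with $x_{-1}\vac$.

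\begin{lemma}\label{positive}
(i) On $V_\g(k,0)$ the form is positive definite in degree $1$ if $k>0$. In degree $2$ it is positive definite if $k>1$ and positive semidefinite if $k=1$.\\
(ii) Let $k\geq2$. On $V_\g(k,\theta)$ the form is positive semidefinite in degree $1$. It is also positive semidefinite on every $\g$-submodule of the degree $2$ subspace in which the weight $3\theta$ does not occur.
\end{lemma}
\pf If the operators $x^a_n$ are rescaled by $k^{-1/2}$, then in each degree the Gram matrix of a PBW basis tends to that of a Fock space as $k\to\infty$. It is therefore positive definite for large $k$. Distinct isotypic components are orthogonal. By continuity, it suffices to locate the levels at which the radical meets a given isotypic component.

The radical is a submodule. Suppose that $n$ is its lowest degree and that $\mu$ is a highest weight of $\g$ occurring in the radical in this degree. Put $C(\mu)=(\mu,\mu+2\rho)$. The Sugawara formula for $L(0)$ gives
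$$C(\mu)-C(\lambda)=2n(k+h^\vee).$$
We have $C(m\theta)=2m(m+h^\vee-1)$. If $\lambda=0$, then $C(\mu)\leq C(n\theta)$, so $k\leq n-1$. This proves (i). If $\lambda=\theta$ and $n=1$, then $C(\mu)\leq C(2\theta)$, so $k\leq2$.

Now let $\lambda=\theta$, $n=2$ and $\mu\neq3\theta$. Write $\mu=\beta_1+\beta_2+\beta_3$, where each $\beta_i$ is a root or zero. Two distinct such elements have inner product at most $1$. So $(\mu,\mu)\leq 6+2(2+1+1)=14$ unless the $\beta_i$ are all equal. If they are all equal, then they are dominant and different from $\theta$, hence short or zero, and $(\mu,\mu)\leq9$. In either case $C(\mu)\leq14+6(h^\vee-1)$, so again $k\leq2$. Thus for $k>2$ the radical is zero in degree $1$ and isotypic of type $3\theta$ in degree $2$. This proves (ii).
\qed

\subsection{Level-families}\label{setup}
Fix a positive Hermitian vertex operator algebra $W$, possibly $W=\C$, and put
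$$V=V_\g(k,0)\otimes W,\qquad k>0.$$
Then $V_1=\g\oplus W_1$, and we write $\bar u$ for the $\g$-component of $u\in V_1$. For $x,y\in\g$ we have $L(1)x_{-1}y=[x,y]$ and $L(1)x_{-2}\vac=2x$. Hence every $T\in\cQ(V)$ has a unique expression
\begin{equation}\label{T}
T=\sum_a (Px^a)_{-1}x^a+\sum_a x^a\otimes w(x^a)+t.
\end{equation}
Here $P$ is a symmetric operator on $\g_\R$, $w$ is a linear map from $\g_\R$ to the real vectors of $W_1$, and $t\in\cQ(W)$. In this way $\cQ(V)$ is identified with a real vector space $\cQ$ independent of $k$, and $S$ becomes a polynomial $S_k(T)$ in $k$ and $T$.

A {\em level-family} is a differentiable map $k\mapsto T(k)\in\cQ$ on an interval such that $T(k)$ is a Virasoro vector at level $k$. For any Virasoro vector $T$ at level $k$, put
$$\delta(T)=\frac{\partial S_k}{\partial k}(T).$$
By Proposition \ref{vir}(i) and the chain rule, every level-family satisfies
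\begin{equation}\label{HF}
\frac{d}{dk}c(T(k))=\delta(T(k)).
\end{equation}

To the vector (\ref{T}) we attach a map $A:\g_\R\to V_1$ with real values and two symmetric operators $N,G$ on $\g_\R$:
$$A(x)=2Px+w(x),\qquad N=\sum_a\ad x^a\,\ad(Px^a),\qquad (x,Gy)=\la A(x),A(y)\ra.$$
We abbreviate $A^a=A(x^a)$. If the basis is chosen so that $Px^a=p_ax^a$, then
\begin{equation}\label{Nform}
(x,Nx)=\sum_ap_a\|[x^a,x]\|^2\qquad(x\in\g_\R),
\end{equation}
where $\|\cdot\|$ is the Hermitian norm of $\g$. Applying $x_1$ to (\ref{T}) gives
\begin{equation}\label{T0x}
T_0x=x_1T=kA(x)+Nx\qquad(x\in\g_\R).
\end{equation}

Let $\fa(T)\subset\g_\R$ be the orthogonal complement of $\ker A=\ker P\cap\ker w$. It is the smallest space of currents of $\g$ needed to write (\ref{T}), and it is the image of $G$. We call $T$ {\em abelian} if $[\fa(T),\fa(T)]=0$.

For $W=\C$ the Virasoro vectors are described by the master equation \cite{HK}, \cite{MPRST}, which reads as follows in our notation. It is needed only in Section 5 and Corollary \ref{simple}.

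\begin{theorem}\label{VME}
Let $W=\C$, and define $Q$ by $(x,Qy)=\tr(P\,\ad x\,P\,\ad y)$. Then (\ref{T}) is a Virasoro vector if and only if
$$P=2kP^2+PN+NP-Q.$$
In this case $c(T)=2k\tr P$.
\end{theorem}

\section{The derivative of the central charge}

Throughout this section $T$ is a Virasoro vector of $V=V_\g(k,0)\otimes W$. We obtain an identity for the currents $A^a$ and a first formula for $\delta(T)$.

\subsection{The image of $T$ under the diagonal embedding}
For real $\epsilon$ near $0$, let
$$\iota:V_\g(k+\epsilon,0)\otimes W\to V_\g(\epsilon,0)\otimes V$$
be the homomorphism of vertex algebras which is the identity on $W$ and sends $x\in\g$ to $x\otimes\vac+\vac\otimes x$. Regard $T\in\cQ$ as an element of the source. Its image is
$$\widetilde T=\vac\otimes T+m+\tau\otimes\vac,\qquad m=\sum_ax^a\otimes A^a,\qquad \tau=\sum_a(Px^a)_{-1}x^a.$$
This vector is real and quasi-primary, and it does not depend on $\epsilon$. Put
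$$Z^c=\sum_{a,b}(x^c,[x^a,x^b])\,[A^a,A^b].$$

\begin{lemma}\label{components}
The components of $\widetilde T_0\widetilde T$ of weight $0$ and of weight $1$ in the factor $V_\g(\epsilon,0)$ are, respectively,
$$\vac\otimes\Big(2T+\epsilon\sum_aA^a_{-1}A^a\Big)$$
and
$$\sum_cx^c\otimes\Big(2T_0A^c+2A\big((N+2\epsilon P)x^c\big)+Z^c\Big).$$
\end{lemma}
\pf We have $m_0=\sum_a\sum_{n\in\Z}x^a_{-n}\otimes A^a_n$. In $V_\g(\epsilon,0)$, the computation of (\ref{T0x}) gives $\tau_0x=x_1\tau=(N+2\epsilon P)x$. Using Lemma \ref{basic}(i), we find
\begin{align*}
(\vac\otimes T)_0m&=m_0(\vac\otimes T)=\sum_ax^a\otimes T_0A^a,\\
(\tau\otimes\vac)_0m&=m_0(\tau\otimes\vac)=\sum_a(N+2\epsilon P)x^a\otimes A^a.
\end{align*}
Only $n=-1,0,1$ contribute to $m_0m$. The terms $n=-1$ and $n=0$ are
$$\epsilon\,\vac\otimes\sum_aA^a_{-1}A^a\qquad\text{and}\qquad\sum_{a,b}[x^a,x^b]\otimes[A^a,A^b]=\sum_cx^c\otimes Z^c.$$
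The term $n=1$ and the vector $\tau_0\tau\otimes\vac$ have weight $2$ in the first factor. The two products of $\vac\otimes T$ with $\tau\otimes\vac$ vanish, and $T_0T=2T$. Since $N$ and $P$ are symmetric, the lemma follows.
\qed

\vskip.2cm
At $\epsilon=0$ the source of $\iota$ is $V$ itself, so $\widetilde T_0\widetilde T=2\widetilde T$. The components of weight $1$ give the following identity.

\begin{corollary}\label{Z}
For every $c$, $Z^c=2\big(A^c-T_0A^c-A(Nx^c)\big)$.
\end{corollary}

\subsection{A first formula for $\delta(T)$}
The remaining computations involve four real numbers:
$$\gamma=\tr G,\qquad \mu=\sum_a\la A^a,T_0A^a\ra,\qquad \nu=\tr(GN),\qquad \ell=\tr(PN).$$

\begin{proposition}\label{first}
We have $\delta(T)=2(\gamma-\mu)+2\ell$.
\end{proposition}
\pf For $u$ of weight two, $\la T,u\ra\vac=T_2u$, and likewise for $\widetilde T$. Since $\iota$ is a homomorphism, it follows that $S_{k+\epsilon}(T)=S(\widetilde T)$. The vector $\widetilde T_0\widetilde T-2\widetilde T$ is a polynomial in $\epsilon$ vanishing at $0$. Write it as $\epsilon E(\epsilon)$. Then
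$$S_{k+\epsilon}(T)=2\la\widetilde T,\widetilde T\ra-2\epsilon\la\widetilde T,E(\epsilon)\ra.$$
The three summands of $\widetilde T$ are orthogonal, and $\la\tau,\tau\ra=\sum_a\la x^a,(Px^a)_1\tau\ra$. Hence
$$\la\widetilde T,\widetilde T\ra=\la T,T\ra+\epsilon\gamma+\epsilon\tr\big(P(N+2\epsilon P)\big).$$
At $\epsilon=0$ the form of $V_\g(\epsilon,0)$ vanishes in all positive weights. So Lemmas \ref{components} and \ref{basic} give
$$\la\widetilde T,E(0)\ra=\sum_a\la T,A^a_{-1}A^a\ra=\sum_a\la A^a_1T,A^a\ra=\mu.$$
Differentiation at $\epsilon=0$ completes the proof.
\qed

\section{Monotonicity of the central charge: levels $k\geq2$}

The term $\ell$ in Proposition \ref{first} can be negative. In this section we control it by letting $T$ act on the $V$-module
$$M=V_\g(k,\theta)\otimes W.$$
The notation of Section 3 remains in force.

\subsection{An invariant vector of degree one in $V_\g(k,\theta)$}
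Give $M$ the product form and the total degree. The subspace of degree $0$ is a copy of $\g$. We denote its elements by $v(y)$, $y\in\g$, and put $v^a=v(x^a)$. Thus $u_0v(y)=v([\bar u,y])$ for $u\in V_1$, and the $v^a$ are orthonormal.

Expanding (\ref{T}) in modes and using the symmetry of $P$, one sees that $T_n$ is adjoint to $T_{-n}$ on $M$. The same expansion shows that every $\psi\in V_\g(k,\theta)\otimes\vac$ of degree at most one satisfies
\begin{equation}\label{modes}
\begin{aligned}
T_1\psi&=2\sum_a(Px^a)_0x^a_1\psi,\\
T_0\psi&=\sum_a(Px^a)_0x^a_0\psi+\sum_aA^a_{-1}x^a_1\psi,\\
T_{-1}\psi&=\sum_aA^a_{-1}x^a_0\psi+\sum_aA^a_{-2}x^a_1\psi.
\end{aligned}
\end{equation}
In particular, $T_0v(y)=v(Ny)$. Set
$$\kappa=k+2h^\vee,\qquad s=\sum_ax^a_{-1}v^a,\qquad r=\sum_aA^a_{-1}v^a.$$
For $x\in\g$ we have $x_0s=0$ and
$$x_1s=kv(x)+\sum_av([[x,x^a],x^a])=\kappa\,v(x).$$

\begin{lemma}\label{action}
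We have $T_1s=0$, $T_0s=\kappa r$ and
$$T_0r=\sum_c\big(2A^c-T_0A^c+A(Nx^c)\big)_{-1}v^c.$$
\end{lemma}
\pf The first two equalities follow from (\ref{modes}), since $\sum_a[Px^a,x^a]=0$. Let $u\in V_1$ and $y\in\g$. As $(u_0T)_{-1}=[u_0,T_{-1}]$, the last line of (\ref{modes}) gives
$$(u_0T)_{-1}v(y)=\sum_a[u,A^a]_{-1}v([x^a,y])+\sum_aA^a_{-1}v([[\bar u,x^a],y]).$$
Take $u=A^b$ and $y=x^b$, and sum over $b$. Since $\sum_b[[2Px^b,x^a],x^b]=-2Nx^a$, we get
$$\sum_b(A^b_0T)_{-1}v^b=-\sum_c\big(Z^c+2A(Nx^c)\big)_{-1}v^c.$$
Therefore, by (\ref{comm}),
\begin{align*}
T_0r&=\sum_b\Big(A^b_{-1}v(Nx^b)+(T_0A^b)_{-1}v^b-(A^b_0T)_{-1}v^b\Big)\\
&=\sum_c\big(T_0A^c+3A(Nx^c)+Z^c\big)_{-1}v^c.
\end{align*}
It remains to substitute the value of $Z^c$ from Corollary \ref{Z}.
\qed

\begin{theorem}\label{identity}
Every Virasoro vector $T$ of $V_\g(k,0)\otimes W$, $k>0$, satisfies
\begin{equation}\label{sum}
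\delta(T)=\sum_a\la A^a,(1-T_0)A^a\ra+\tr(GN)+\frac{\la s,T_0(T_0-1)^2s\ra}{(k+2h^\vee)^2}.
\end{equation}
\end{theorem}
\pf Let $B^c\in V_1$ be arbitrary, and put $\psi=\sum_cB^c_{-1}v^c$. By (\ref{current}) and the invariance of $(\,,\,)$,
\begin{equation}\label{rpsi}
\begin{aligned}
\la r,\psi\ra&=\sum_c\la A^c,B^c\ra+\sum_{a,c}\big(x^a,[[2Px^a,\bar B^c],x^c]\big)\\
&=\sum_c\la A^c,B^c\ra+2\sum_c(Nx^c,\bar B^c).
\end{aligned}
\end{equation}
The same computation with $x^a$ in place of $A^a$ gives
\begin{equation}\label{spsi}
\la s,\psi\ra=\kappa\sum_c(x^c,\bar B^c).
\end{equation}

Put $m_j=\kappa^{-2}\la s,T_0^js\ra$. Taking $\psi=r$, so that $\bar B^c=2Px^c$, we find
$$m_1=\kappa^{-1}\la s,r\ra=2\tr P,\qquad m_2=\la r,r\ra=\gamma+4\ell.$$

Next take $\psi=T_0r$. For $y\in\g_\R$, formula (\ref{T0x}) gives
$$k\big(y,\overline{T_0A^c}\big)=\la T_0y,A^c\ra=k(y,Gx^c)+2k(Ny,Px^c),$$
so $\overline{T_0A^c}=(G+2NP)x^c$. By Lemma \ref{action}, we now have
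$$B^c=2A^c-T_0A^c+A(Nx^c),\qquad \bar B^c=(4P-G-2NP+2PN)x^c.$$
Hence (\ref{spsi}) and (\ref{rpsi}) yield
\begin{align*}
m_2&=\kappa^{-1}\la s,T_0r\ra=4\tr P-\gamma,\\
m_3&=\la r,T_0r\ra=(2\gamma-\mu+\nu)+2(4\ell-\nu).
\end{align*}
Comparing the two values of $m_2$, we obtain $m_1=2\tr P=\gamma+2\ell$. The last term of (\ref{sum}) is therefore
$$m_3-2m_2+m_1=\gamma-\mu-\nu+2\ell.$$
The first two terms are $\gamma-\mu$ and $\nu$. The total is $2(\gamma-\mu)+2\ell$, which equals $\delta(T)$ by Proposition \ref{first}.
\qed

\begin{remark}
For the Sugawara vector, the three terms of (\ref{sum}) are
$$0,\qquad \frac{kh^\vee\dim\g}{(k+h^\vee)^3},\qquad\frac{(h^\vee)^2\dim\g}{(k+h^\vee)^3}.$$
Their sum is indeed the derivative of $k\dim\g/(k+h^\vee)$.
\end{remark}

\subsection{The sign of $\delta(T)$}
When $k\geq2$ is an integer and $W$ is unitary, the form on $M$ is positive semidefinite, and the next lemma is immediate from (\ref{norm}). To compare different integral levels we need the real levels between them as well.

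\begin{lemma}\label{third}
If $k\geq2$, then $\la s,T_0(T_0-1)^2s\ra\geq0$.
\end{lemma}
\pf Put $\psi=(T_0-1)s=\kappa r-s$. Then $T_1\psi=T_0T_1s=0$. By (\ref{norm}), it suffices to show that $T_{-1}\psi$ has nonnegative square norm.

Write $U_n$ for the degree $n$ subspace of $V_\g(k,\theta)$. The degree $2$ subspace of $M$ is the orthogonal sum
$$(U_2\otimes\vac)\oplus(U_1\otimes W_1)\oplus(U_0\otimes W_2).$$
By Lemma \ref{positive} and the positivity of $W$, the form is positive semidefinite on the last two summands. Define a linear map $\sigma$ from this space to the symmetric power $S^3\g$ which vanishes on the last two summands and satisfies
$$\sigma(x_{-1}y_{-1}v(z))=xyz,\qquad\sigma(x_{-2}v(z))=0\qquad(x,y,z\in\g).$$
It is $\g$-equivariant. The weight space of $U_2$ of weight $3\theta$ is one-dimensional and is not killed by $\sigma$. By Lemma \ref{positive}(ii), the form is positive semidefinite on $\ker\sigma$. So it is enough to prove that $\sigma(T_{-1}\psi)=0$.

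By (\ref{modes}), $T_{-1}s=\kappa\sum_aA^a_{-2}v^a$, which lies in $\ker\sigma$. By (\ref{comm}),
$$T_{-1}r=\sum_b\Big(A^b_{-1}T_{-1}v^b+(T_0A^b)_{-2}v^b-(A^b_0T)_{-2}v^b\Big).$$
Choose the basis so that $Px^a=p_ax^a$. The map $\sigma$ kills the middle terms. By (\ref{modes}), it sends the sum of the first terms to
$$4\sum_{a,b}p_ap_b\,x^bx^a[x^a,x^b].$$
In the last terms only the component of $A^b_0T$ in $V_\g(k,0)\otimes\vac$ contributes. This component is $2p_bx^b_0\sum_ap_ax^a_{-1}x^a$, and $\sigma((x_{-1}y)_{-2}v(z))=xyz$. Hence
$$\sigma\Big(\sum_b(A^b_0T)_{-2}v^b\Big)=4\sum_{a,b}p_ap_b\,x^a[x^b,x^a]x^b.$$
Both sums vanish in $S^3\g$, because their summands are antisymmetric in $a$ and $b$.
\qed

\vskip.2cm
The main theorem follows from the identity (\ref{sum}) and this lemma.

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, $k\geq2$ a real number and $W$ a positive Hermitian vertex operator algebra. Then every Virasoro vector $T$ of $V_\g(k,0)\otimes W$ satisfies $\delta(T)\geq0$. Equality holds if and only if $T$ is abelian.
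\end{theorem}
\pf By Lemma \ref{positive}(i), $V$ is positive. So $0\leq T_0\leq1$ on $V_1$ by Proposition \ref{vir}, and the first term of (\ref{sum}) is nonnegative. For $y\in\g_\R$, formula (\ref{norm}) and Lemma \ref{positive}(ii) give
$$2(y,Ny)=2\la v(y),T_0v(y)\ra=\la T_{-1}v(y),T_{-1}v(y)\ra\geq0.$$
Thus $N\geq0$. Since $G\geq0$, the second term is nonnegative. The third term is nonnegative by Lemma \ref{third}. Hence $\delta(T)\geq0$.

Suppose that $\delta(T)=0$. Then $\tr(GN)=0$, so $N$ vanishes on the image $\fa=\fa(T)$ of $G$. For $x\in\fa$, formula (\ref{T0x}) becomes $T_0x=kA(x)$. As $0\leq T_0\leq 1$ on $V_1$, we get
$$k^2(x,Gx)=\la T_0x,T_0x\ra\leq\la x,T_0x\ra=2k^2(x,Px).$$
So $P$ is positive definite on $\fa$, and it vanishes on $\fa^\perp$. Now $(x,Nx)=0$ and (\ref{Nform}) imply $[\fa,x]=0$ for every $x\in\fa$. Thus $T$ is abelian.

Conversely, let $T$ be abelian, and choose the basis compatibly with $\g_\R=\fa\oplus\fa^\perp$. Then $N$ vanishes on $\fa$, so $\ell=\nu=0$. Moreover, every $Z^c$ is zero. Pairing the identity of Corollary \ref{Z} with $A^c$ and summing over $c$ gives $\gamma=\mu$. By Proposition \ref{first}, $\delta(T)=0$.
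\qed

\begin{corollary}\label{family}
Let $T(k)$ be a level-family in $V_\g(k,0)\otimes W$ with central charge $c(k)$. At every level $k\geq2$ in its domain,
$$0\leq c'(k)\leq\frac{h^\vee\dim\g}{(k+h^\vee)^2},$$
and $c'(k)=0$ if and only if $T(k)$ is abelian.
\end{corollary}
\pf Apply (\ref{HF}) and Theorem \ref{main} to $T(k)$ and to $\omega(k)-T(k)$, where $\omega(k)$ is the conformal vector. The latter is a level-family by Proposition \ref{vir}(ii).
\qed

\section{Failure of monotonicity: level one}

Here $W=\C$ and $\g=so(n)$. We work in the diagonal ansatz of Halpern and Obers \cite{HO} and solve it for a class of strongly regular graphs.

\subsection{Level-families attached to finite affine planes}
For $n\geq5$, the matrices $x^{ij}=\sqrt{-1}(E_{ij}-E_{ji})$, $i<j$, form an orthonormal basis of $\g_\R$. Let $(y_{ij})$ be a real symmetric matrix with zero diagonal, and put $Px^{ij}=\frac12y_{ij}x^{ij}$. Then $N$ and $Q$ are diagonal in this basis, with entries
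$$\frac12\sum_{l\neq i,j}(y_{il}+y_{jl})\qquad\text{and}\qquad\frac12\sum_{l\neq i,j}y_{il}y_{jl}.$$
If all row sums of $y$ equal $d$, Theorem \ref{VME} becomes
\begin{equation}\label{graph}
y_{ij}=(k-2)y_{ij}^2+2d\,y_{ij}-\sum_ly_{il}y_{lj}\quad(i\neq j),\qquad c=\frac{knd}{2}.
\end{equation}

\begin{proposition}\label{plane}
Let $q\geq3$ be a prime power and let $m$ be an integer with $1\leq m<(q+1)/2$. Put $n=q^2$, $b=1-\frac{2m}{q+1}$ and $K=k+n-2$. Then $so(n)$ has a real analytic level-family, defined on a neighbourhood of $[1,\infty)$, with
$$c(k)=\frac{kn(n-1)}{4K}\left(1+\frac{b(q+2-k)}{D}\right),$$
where $D=\sqrt{b^2(q+2-k)^2+(1-b^2)(k-1)K}$.
\end{proposition}
\pf Index the rows and columns by $\F_q^2$. Label $m$ of the $q+1$ lines through the origin by $b+1$ and the others by $b-1$. The labels add up to zero. For $i\neq j$, let $X_{ij}$ be the label of the line containing $i-j$, and put $X_{ii}=0$. Then the row sums of $X$ vanish.

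A nontrivial additive character of $\F_q^2$ is trivial on exactly one line through the origin. It is an eigenvector of $X$, with eigenvalue $q$ times the label of that line. Hence $X^2-2qbX$ is $q^2(1-b^2)$ times the orthogonal projection onto the functions with sum zero. For $i\neq j$ we therefore have
$$X_{ij}^2=2bX_{ij}+(1-b^2),\qquad \sum_lX_{il}X_{lj}=2qbX_{ij}-(1-b^2).$$

Put $y_{ij}=\xi+\zeta X_{ij}$ for $i\neq j$. Then $d=(n-1)\xi$ and
$$\sum_ly_{il}y_{lj}=(n-2)\xi^2-2\xi\zeta X_{ij}+\zeta^2\sum_lX_{il}X_{lj}.$$
Comparing the constant terms and the coefficients of $X_{ij}$, we see that (\ref{graph}) holds provided that
$$\xi=K\xi^2+(k-1)(1-b^2)\zeta^2,\qquad 1=2K\xi-2b(q+2-k)\zeta.$$
These equations are solved by
$$\zeta=\frac1{2D},\qquad \xi=\frac1{2K}\left(1+\frac{b(q+2-k)}D\right).$$
Since $0<b<1$, the radicand of $D$ is positive on a neighbourhood of $[1,\infty)$. Finally, $c=kn(n-1)\xi/2$.
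\qed

\subsection{Level-families with decreasing central charge}

\begin{theorem}\label{counter}
(i) The Lie algebra $so(16)$ has a real level-family, defined for all $k\geq1$, with $c(1)=8$ and $c'(1)=-64/3$.\\
(ii) For every real number $k_0$ with $1\leq k_0<8/7$, some $so(n)$ has a real level-family, defined for all $k\geq1$, with $c'(k_0)<0$.
\end{theorem}
\pf (i) Take $q=4$ and $m=2$ in Proposition \ref{plane}. Then $b=1/5$ and $D^2=k^2+12k-12$, so
$$c(k)=\frac{60k}{k+14}\left(1+\frac{6-k}{5\sqrt{k^2+12k-12}}\right).$$
Hence $c(1)=8$ and $c'(1)=\frac{56}{15}\cdot2+4\big(-\frac15-7\big)=-\frac{64}3$.

(ii) By (i) we may assume that $k_0>1$. Choose $b_0\in(0,1)$ with $3b_0^2=(1-b_0^2)(k_0-1)$. The quantity $4c/n$ is a smooth function of $(k,b,1/q)$ near $(k_0,b_0,0)$. At $1/q=0$ it equals $k(1+u)$, where
$$u=\frac{b}{\sqrt{b^2+(1-b^2)(k-1)}},\qquad\frac{\partial u}{\partial k}=-\frac{u(1-u^2)}{2(k-1)}.$$
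At $(k_0,b_0)$ we have $u=1/2$. The derivative of $k(1+u)$ in $k$ at this point is
$$\frac32-\frac{3k_0}{16(k_0-1)},$$
which is negative because $k_0<8/7$. Now take $q$ large and choose $m$ so that $b$ is close to $b_0$.
\qed

\begin{remark}
Corollary \ref{family} and Theorem \ref{counter} show that, for a positive integer $k$, the inequality (\ref{conj}) holds for all real level-families of all simple Lie algebras if and only if $k\geq2$. In the example of $so(16)$, the image of $T(1)$ in $L_{so(16)}(1,0)$ is the Sugawara vector, and $c(2)=9$. We do not know whether a real level-family can have $c(2)<c(1)$.
\end{remark}

\section{The set of central charges at integral levels}

We now let several levels vary independently. Two standard facts on semialgebraic sets are needed (see Chapters 3, 6 and 7 of \cite{vdD}). First, a semialgebraic family of nonempty sets has a semialgebraic section. Second, a semialgebraic function of one real variable $t$ is differentiable and monotone for large $t$.

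\begin{theorem}\label{well}
Let $\g_1,\dots,\g_m$ be simple Lie algebras and let $W$ be a unitary vertex operator algebra of CFT type. Then the central charges of the Virasoro vectors of all the vertex operator algebras
$$L_{\g_1}(k_1,0)\otimes\cdots\otimes L_{\g_m}(k_m,0)\otimes W,\qquad k_1,\dots,k_m\in\Z_{>0},$$
form a well-ordered subset of $\R$.
\end{theorem}
\pf Suppose that there is a strictly decreasing sequence of such central charges. They are nonnegative, so the sequence has a limit $c_*$. After passing to a subsequence, each level is either constant or tends to infinity. Absorb the factors of constant level into $W$. We may thus assume that all remaining levels are at least $2$ and tend to infinity, where the case $m=0$ is allowed.

For $k_i\geq2$, Lemma \ref{positive}(i) shows that $V_{\g_i}(k_i,0)\to L_{\g_i}(k_i,0)$ is bijective in weights at most two. So the vectors of our sequence are Virasoro vectors of
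$$V^{\mathbf k}=V_{\g_1}(k_1,0)\otimes\cdots\otimes V_{\g_m}(k_m,0)\otimes W.$$
As in Subsection \ref{setup}, the space $\cQ(V^{\mathbf k})$ is finite dimensional and independent of $\mathbf k$. The equation $T_0T=2T$ and the function $S_{\mathbf k}(T)$ are polynomial in $(\mathbf k,T)$.

For $t\geq2$, let $\Sigma_t$ be the set of pairs $(\mathbf k,T)$ such that $\mathbf k\in[t,\infty)^m$, $T$ is a Virasoro vector of $V^{\mathbf k}$, and $c_*<c(T)<c_*+1/t$. This is a semialgebraic family of nonempty sets. Let $(\mathbf k(t),T(t))$ be a semialgebraic section. For large $t$ it is differentiable, and each $k_i(t)$ is monotone. Since $k_i(t)\geq t$, we have $k_i'(t)\geq0$ for large $t$. By Proposition \ref{vir}(i),
$$\frac{d}{dt}c(T(t))=\sum_ik_i'(t)\,\frac{\partial S_{\mathbf k}}{\partial k_i}(T(t)).$$
The tensor product of all factors other than the $i$th is positive by Lemma \ref{positive}(i). Theorem \ref{main} therefore shows that each partial derivative is nonnegative. So $c(T(t))$ is eventually nondecreasing. This is impossible, because it exceeds $c_*$ and tends to $c_*$.
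\qed

\vskip.2cm
For a single simple Lie algebra more can be said.

\begin{corollary}\label{simple}
Let $\g$ be simple, and let $\mathcal S$ be the set of central charges of the Virasoro vectors of $L_\g(k,0)$, $k\in\Z_{>0}$.\\
(i) Every accumulation point of $\mathcal S$ is an integer not exceeding $\dim\g$, and it is approached only from below.\\
(ii) A given real number is the central charge of a nonabelian Virasoro vector of $L_\g(k,0)$ for only finitely many integers $k\geq2$.
\end{corollary}
\pf (i) A polynomial has finitely many critical values, so each level contributes finitely many elements to $\mathcal S$. Accumulation points can therefore arise only as $k\to\infty$.

Let $k\geq2$. By (\ref{T0x}), $2kP=T_0-N$ on $\g_\R$. Since $T_0\leq1$ and $N\geq0$, we have $2kP\leq1$. The same bound for $\omega-T$ gives $2kP\geq-1$. Hence $N=O(1/k)$ and $Q=O(1/k^2)$, uniformly in $T$. Theorem \ref{VME} now gives $(2kP)^2-2kP=O(1/k)$. So each eigenvalue of $2kP$ is within $O(1/k)$ of $0$ or $1$, and $c=\tr(2kP)$ is within $O(1/k)$ of an integer between $0$ and $\dim\g$. Accumulation from above is excluded by Theorem \ref{well}.

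(ii) The real levels $k\geq2$ at which a nonabelian Virasoro vector has the given central charge form a semialgebraic set. If this set were unbounded, it would contain a half-line. A semialgebraic section would then give, for large $k$, a level-family of nonabelian Virasoro vectors with constant central charge. This contradicts Corollary \ref{family}.
\qed

\begin{thebibliography}{MPRST}

\bibitem[DL]{DL}
Dong, C., Lin, X.: Unitary vertex operator algebras. {\em J. Algebra} {\bf 397}, 252-277 (2014)

\bibitem[vdD]{vdD}
van den Dries, L.: Tame topology and o-minimal structures. London Mathematical Society Lecture Note Series, 248. {\em Cambridge University Press, Cambridge} (1998)

\bibitem[GHKO]{GHKO}
Giveon, A., Halpern, M. B., Kiritsis, E., Obers, N. A.: Exact $C$-function and $C$-theorem on affine-Virasoro space. {\em Nuclear Phys. B} {\bf 357}, 655-690 (1991)

\bibitem[GKO]{GKO}
Goddard, P., Kent, A., Olive, D.: Virasoro algebras and coset space models. {\em Phys. Lett. B} {\bf 152}, 88-92 (1985)

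\bibitem[HK]{HK}
Halpern, M. B., Kiritsis, E.: General Virasoro construction on affine $g$. {\em Modern Phys. Lett. A} {\bf 4}, 1373-1380 (1989)

\bibitem[HKOC]{HKOC}
Halpern, M. B., Kiritsis, E., Obers, N. A., Clubok, K.: Irrational conformal field theory. {\em Phys. Rep.} {\bf 265}, 1-138 (1996). arXiv:hep-th/9501144.

\bibitem[HO]{HO}
Halpern, M. B., Obers, N. A.: Graph theory, $SO(n)$ current algebra and the Virasoro master equation. {\em Comm. Math. Phys.} {\bf 138}, 63-105 (1991)

\bibitem[K]{K}
Kac, V.: Infinite dimensional Lie algebras. Third edition. {\em Cambridge University Press, Cambridge} (1990)

\bibitem[KZ]{KZ}
Knizhnik, V. G., Zamolodchikov, A. B.: Current algebra and Wess-Zumino model in two dimensions. {\em Nuclear Phys. B} {\bf 247}, 83-103 (1984)

\bibitem[LL]{LL}
Lepowsky, J., Li, H.: Introduction to vertex operator algebras and their representations. Progress in Mathematics, 227. {\em Birkh\"auser, Boston} (2004)

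\bibitem[MPRST]{MPRST}
Morozov, A. Yu., Perelomov, A. M., Rosly, A. A., Shifman, M. A., Turbiner, A. V.: Quasi-exactly-solvable quantal problems: one-dimensional analogue of rational conformal field theories. {\em Internat. J. Modern Phys. A} {\bf 5}, 803-832 (1990)

\end{thebibliography}
\end{document}
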